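\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\forb}{forb}
\DeclareMathOperator{\var}{var}
\newcommand{\ort}{\perp\!\!\!\perp}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
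\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{A short proof of the existence of efficient adjustment sets\\ in causal graphical models with hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Smucler, Sapienza and Rotnitzky on covariate adjustment for dynamic point treatments. The theorem identifies an adjustment set of smallest asymptotic variance among the observable minimal sets, another among the observable sets of minimum cardinality and, under a graphical condition, a third among all observable sets. We show that its three parts follow from one principle: in a certain undirected graph, the boundary of a connected set around the outcome is an adjustment set, and is at least as efficient as every cut that avoids the connected set. Validity and efficiency come from the same calculation with conditional expectations. The proof uses no counterfactuals, lattice theorems or flows, and no case analysis of colliders.
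\end{abstract}

\section{Introduction}

In this paper we revisit the problem of deciding which covariates to control for when estimating the mean outcome under a treatment policy. Specifically, we simplify the proof of Theorem 2 of \citet{ssr}, henceforth SSR, whose results we number as in the arXiv text of April 2020. The setting is a non-parametric causal graphical model in which some variables may be hidden and the policy may depend on covariates.

The theorem matters when a study is being planned and one must decide what to measure. From the graph alone, it selects the most precise adjustment set among those with no superfluous member, and among those with the fewest members. It also selects the most precise of all observable adjustment sets if nothing is hidden, or if every observable variable is an ancestor of the treatment, the outcome or an input of the policy.

For static policies without hidden variables, the optimal set was found by \citet{henckel} in linear models, and \citet{rs} proved its optimality in non-parametric models. SSR extended this work through five propositions and five lemmas. Their proof compares variances in two steps, first adding covariates and then deleting others. It treats the case without hidden variables by a separate analysis of paths, and it imports a counterfactual characterization of adjustment, a path lemma of Henckel et al., and two lattice theorems for vertex cuts. Later work has extended the theory. \citet{sr} handle measurement costs with network flows, starting from the propositions of SSR. \citet{runge} characterizes optimality for an information-theoretic criterion. \citet{dope} and \citet{okubo} carry the two-step comparison to functions of covariates and to other estimands, respectively.

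We prove the whole theorem, including its d-separation statements, with three simplifications.
\begin{enumerate}
\item One decomposition of the influence function shows both that two sets identify the same value and that their variances are ordered (Lemma \ref{lem:compare}). We therefore need neither the soundness of the adjustment criterion nor the equivalence of static and dynamic adjustment.
\item One lemma on boundaries gives all the d-separations, with or without hidden variables (Lemma \ref{lem:boundary}).
\item Optimality reduces to checking that a connected set is disjoint from the competing adjustment sets. For each of the three classes this takes one paragraph.
\end{enumerate}
Besides textbook facts about d-separation, we quote one result: the necessary condition for a set to be an adjustment set (Theorem \ref{thm:nec}). SSR use it too, and it says nothing about efficiency.

Several ingredients are borrowed. The graph and the three optimal sets are those of SSR, and the inequality in Lemma \ref{lem:compare} is that of their Proposition 2. Our proof of it includes a version of an identity for inverse propensities from \citet{rs}. Equality of two adjustment formulas under a pair of conditional independences goes back to \citet{stone}; see also \citet{pearlpaz}. Establishing validity by comparison with the parents of the treatment is how \citet[Section 11.3.3]{pearl} derives the back-door criterion. Taking boundaries of components is the standard way to obtain minimal separators \citep{tian,zander}, and our count for minimum cuts is the classical uncrossing argument behind the lattices of \citet{escalante} and \citet{halin}. Our contribution is the shorter route through these ideas, with Lemma \ref{lem:boundary} at its center.

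Sections \ref{sec:back} to \ref{sec:np} set up the problem. Section \ref{sec:compare} states the variance comparison, and Section \ref{sec:graph} states the graphical lemmas and the theorem. Section \ref{sec:disc} records two by-products. The Supplementary Material at the end contains the complete proofs.

\section{Background}\label{sec:back}

\subsection{Definitions and notation}

\subsubsection{Undirected graphs}

\noindent\textbf{Boundaries and components.} Let $\cH$ be a finite undirected graph. The boundary $\partial_{\cH}\bK$ of a vertex set $\bK$ consists of the vertices outside $\bK$ that have a neighbor in $\bK$. We write $\nb_{\cH}(Y)=\partial_{\cH}\{Y\}$, and $\cc(\bU,Y,\cH)$ for the component containing $Y$ after $\bU$ is deleted. Paths may repeat vertices.

\smallskip\noindent\textbf{Vertex cuts.} Fix two vertices $A$ and $Y$. A \emph{cut} is a vertex set that contains neither of them and meets every path between them. In any family of sets, a member is \emph{minimal} if it contains no other member, and \emph{minimum} if it has least cardinality.

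\smallskip\noindent\textbf{Regions.} A \emph{$Y$-region} is a set $\bK$ that induces a connected subgraph, contains $Y$, and has $A\notin\bK\cup\partial_{\cH}\bK$. A path can leave a set only through its boundary, which gives the following facts and their analogues with $A$ and $Y$ exchanged.
\begin{itemize}
\item[(R1)] If $\bK$ is a $Y$-region, then $\partial_{\cH}\bK$ is a cut and $\cc(\partial_{\cH}\bK,Y,\cH)=\bK$.
\item[(R2)] If $\bU$ is a cut, then $\cc(\bU,Y,\cH)$ is a $Y$-region whose boundary is contained in $\bU$. By (R1), the boundary equals $\bU$ when $\bU$ is minimal.
\end{itemize}

\subsubsection{Directed graphs}

\noindent\textbf{Ancestry.} Throughout, $\cG$ is a directed acyclic graph with finite vertex set $\bV$. The symbols $\pa$, $\an$, $\de$ and $\nd$ denote parents, ancestors, descendants and non-descendants in $\cG$, and each vertex counts among its own ancestors and descendants. The subgraph induced by $\bB$ is $\cG_{\bB}$.

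\smallskip\noindent\textbf{Moralization.} The moral graph $\cG^m$ joins two distinct vertices whenever both belong to $\{C\}\cup\pa(C)$ for some vertex $C$. We write $\ort_{\cG}$ for d-separation. The \emph{moralization criterion} \citep[Proposition 3.25]{lauritzen} states that, in any directed acyclic graph and for disjoint sets, $\bX\ort_{\cG}\bX'\mid\bZ$ holds exactly when $\bZ$ meets every path from $\bX$ to $\bX'$ in $(\cG_{\an(\bX\cup\bX'\cup\bZ)})^m$.

\subsection{Causal graphical models}

We regard the vertices as random variables. The model $\mathcal{M}(\cG)$ consists of the laws $P$ with a density $f$ that obey the local Markov property: each variable is independent of its non-descendants given its parents. Under these laws, d-separation implies conditional independence \citep[Section 3.2.2]{lauritzen}.

The treatment $A$ takes finitely many values and is an ancestor of the real-valued outcome $Y\neq A$. A policy is a conditional law $\pi(a\mid\bL)$, where $\bL\subset\nd(A)$ is fixed. It is \emph{static} if it always assigns the same value. The observable variables form a set $\bN\supset\{A,Y\}\cup\bL$.

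\section{Adjustment sets}\label{sec:adj}

Given $P$, $\pi$ and $\bL\subset\bZ\subset\bV\setminus\{A,Y\}$, put
\[
b_{\bZ}(a)=E(Y\mid A=a,\bZ),\qquad
m_{\bZ}=\sum_a\pi(a\mid\bL)\,b_{\bZ}(a),\qquad
w_{\bZ}=\frac{\pi(A\mid\bL)}{f(A\mid\bZ)}.
\]
The adjustment formula is $\chi_{\pi,\bZ}=E(m_{\bZ})=E(w_{\bZ}Y)$. For static $\pi$ it makes sense without the requirement $\bL\subset\bZ$. As is implicit in SSR, a statement involving $\bZ$ refers to laws for which these objects are defined: $f(a\mid\bZ)>0$ whenever $\pi(a\mid\bL)>0$, and $Y$ and $w_{\bZ}Y$ are integrable.

\begin{definition}\label{def:adj}
Let $\bL\subset\bZ\subset\bN\setminus\{A,Y\}$. Consider the following identities, each required for every $P\in\mathcal{M}(\cG)$ and with $Y$ replaced by each indicator $I(Y\le y)$:
\[
\text{(s)}\ \ \chi_{\pi,\bZ}=\chi_{\pi,\pa(A)}\ \text{ for all static }\pi,
\qquad\qquad
\text{(d)}\ \ \chi_{\pi,\bZ}=\chi_{\pi,\pa(A)\cup\bL}\ \text{ for all }\pi.
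\]
We call $\bZ$ an $\bL-\bN$ static adjustment set if (s) holds, and an $\bL-\bN$ dynamic adjustment set if (d) holds. The pair $(\bL,\bN)$ is admissible if an $\bL-\bN$ static adjustment set exists.
\end{definition}

From now on we drop the prefix $\bL-\bN$. Every dynamic adjustment set is a static one, because the local Markov property gives $w_{\pa(A)\cup\bL}=w_{\pa(A)}$.

Let $\cn$ be the set of vertices other than $A$ on directed paths from $A$ to $Y$, and let $\forb=\de(\cn)\cup\{A\}$. The proper back-door graph $\cG^{pbd}$ is $\cG$ without the edges from $A$ into $\cn$. The following result is Theorem 3 of \citet{shpitser}, in the form given by \citet[Section 5.1]{zander}; see also \citet{perkovic}.

\begin{theorem}[Necessity of the adjustment criterion]\label{thm:nec}
If $\bZ$ is a static adjustment set, then $\bZ\cap\forb=\emptyset$ and $A\ort_{\cG^{pbd}}Y\mid\bZ$.
\end{theorem}

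\section{Non-parametric estimation of a policy value}\label{sec:np}

The non-parametric estimators that adjust for $\bZ$ are, by definition, the regular asymptotically linear estimators with influence function $\varphi_{\bZ}-\chi_{\pi,\bZ}$, where
\[
\varphi_{\bZ}=w_{\bZ}\{Y-b_{\bZ}(A)\}+m_{\bZ}.
\]
Note that $E(\varphi_{\bZ})=\chi_{\pi,\bZ}$. Their asymptotic variance is $\sigma^2_{\pi,\bZ}(P)=\var(\varphi_{\bZ})$. We write $\bT\preceq_{\bL}\bZ$ when $\sigma^2_{\pi,\bT}(P)\le\sigma^2_{\pi,\bZ}(P)$ for every policy $\pi$ and every $P\in\mathcal{M}(\cG)$.

\section{Comparing dynamic adjustment sets}\label{sec:compare}

We say that $\bT$ \emph{dominates} $\bZ$ if
\begin{equation}\label{eq:dom}
Y\ort_{\cG}\bZ\setminus\bT\mid A,\bT
\qquad\text{and}\qquad
A\ort_{\cG}\bT\setminus\bZ\mid\bZ.
\end{equation}
The next lemma does not assume that either set is an adjustment set. This lets us use it to prove validity as well as efficiency.

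\begin{lemma}[Comparison]\label{lem:compare}
Let $\bT,\bZ\subset\bV\setminus\{A,Y\}$ contain $\bL$, and suppose that the two relations in \eqref{eq:dom} hold as conditional independences under $P$. Then, for every policy $\pi$,
\[
\chi_{\pi,\bT}=\chi_{\pi,\bZ}\qquad\text{and}\qquad\sigma^2_{\pi,\bT}(P)\le\sigma^2_{\pi,\bZ}(P).
\]
In particular, if $\bT$ dominates $\bZ$ then $\bT\preceq_{\bL}\bZ$.
\end{lemma}

\section{Graphical characterizations}\label{sec:graph}

For $\bZ\supset\bL$, let $\cH_{\bZ}$ be the moral graph of the subgraph of $\cG^{pbd}$ induced by $\an(\{A,Y\}\cup\bZ)$. Put $\cH^0=\cH_{\bL}$, which is a subgraph of every $\cH_{\bZ}$. Its vertex set and its \emph{ignored} vertices are
\[
\bW=\an(\{A,Y\}\cup\bL),\qquad
\bI=(\bW\setminus\{A,Y\})\cap(\bN^c\cup\forb).
\]
The set $\{A,Y\}\cup\bZ$ has the same ancestors in $\cG^{pbd}$ as in $\cG$, since a directed path into it can be stopped on reaching $A$. Theorem \ref{thm:nec} and the moralization criterion therefore show that
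\begin{equation}\label{eq:nec}
\text{every static adjustment set $\bZ$ is disjoint from $\bI\cup\forb$ and is a cut in $\cH_{\bZ}$.}
\end{equation}

\begin{definition}[SSR]
The graph $\cH^1$ has vertex set $\bW\setminus\bI$. Two distinct vertices are adjacent in it if
(i) they are joined in $\cH^0$ by a path whose interior vertices, if any, all lie in $\bI$, or
(ii) one lies in $\bL$ and the other in $\{A,Y\}$.
\end{definition}

Unless another graph is named, cuts, regions, $\partial$, $\nb$ and $\cc$ now refer to $\cH^1$. The following lemma is the core of the proof.

\begin{lemma}[Boundaries of regions]\label{lem:boundary}
Let $\bK$ be a $Y$-region.
\begin{enumerate}
\item $\partial\bK$ is a dynamic adjustment set.
\item Let $\bZ$ be a dynamic adjustment set disjoint from $\bK$. If $\bZ\subset\bW$, or if $\bN=\bV$ and $\bK=\{Y\}$, then $\partial\bK$ dominates $\bZ$.
\end{enumerate}
\end{lemma}

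\begin{lemma}\label{lem:cuts}
Every static adjustment set contains a cut, and every cut contains a dynamic adjustment set. Consequently the minimal (minimum) dynamic adjustment sets are exactly the minimal (minimum) cuts.
\end{lemma}

For cuts $\bZ_1$ and $\bZ_2$, put $\bZ_1\wedge\bZ_2=\partial\cc(\bZ_1\cup\bZ_2,Y)$. Let $(\bL,\bN)$ be admissible, so that a cut exists, and list the minimum cuts as $\bZ_1,\dots,\bZ_l$. The three sets of SSR are\footnote{The arXiv text of SSR prints $\cG$ for $\cH^1$ in the formula for $\bO_{min}$. Their verbal description and their algorithm both use $\cH^1$.}
\[
\bO=\nb(Y),\qquad
\bO_{min}=\partial\cc(\bO,A),\qquad
\bO_m=\bZ_1\wedge\dots\wedge\bZ_l.
\]
The proof will show that $\bO_m$ does not depend on the order or bracketing.

\begin{theorem}[Theorem 2 of SSR]\label{thm:main}
Let $(\bL,\bN)$ be admissible.
\begin{enumerate}
\item $\bO$ is a dynamic adjustment set. If $\bN\subset\an(\{A,Y\}\cup\bL)$ or $\bN=\bV$, it dominates every dynamic adjustment set $\bZ$, and so $\bO\preceq_{\bL}\bZ$.
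\item $\bO_{min}$ is a minimal dynamic adjustment set. It dominates every minimal dynamic adjustment set $\bZ$, and so $\bO_{min}\preceq_{\bL}\bZ$.
\item $\bO_m$ is a minimum dynamic adjustment set. It dominates every minimum dynamic adjustment set $\bZ$, and so $\bO_m\preceq_{\bL}\bZ$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\bL=\emptyset$, let $U$ be the only hidden variable, and let $\cG$ have the edges
\[
B_2\to B_1\to A\to Y,\qquad C_1\to B_2\leftarrow C_2,\qquad C_2\to U\to Y,\qquad C_1\to Y\leftarrow C_3.
\]
Then $\cH^1$ consists of the path $A-B_1-B_2$, the edges $B_2-C_1$ and $B_2-C_2$, and a clique on $\{Y,C_1,C_2,C_3\}$. The minimal cuts are $\{B_1\}$, $\{B_2\}$ and $\{C_1,C_2\}$. The region $\{Y\}$ avoids every cut and has boundary $\bO=\{C_1,C_2,C_3\}$. The region $\{Y,C_3\}$ avoids every minimal cut and has boundary $\bO_{min}=\{C_1,C_2\}$. The region $\{Y,C_1,C_2,C_3\}$ avoids both minimum cuts and has boundary $\bO_m=\{B_2\}$.
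\end{example}

\section{Discussion}\label{sec:disc}

We have obtained the three optimal sets as boundaries of three regions around the outcome. Two extensions follow from the proofs below at no extra cost.

First, the proof of part 3 uses only that cardinality is additive and gives each vertex positive weight. Replacing it by a sum of positive costs proves the existence of the optimal minimum cost adjustment set of \citet{sr}, without a flow network.

Second, the two alternatives in part 1 are instances of one condition: no hidden vertex has a child in $\an(\bN\setminus\forb)\setminus\bW$. This condition suffices for $\bO$ to dominate every dynamic adjustment set $\bZ$. Indeed, for $\bK=\{Y\}$ each vertex of the set $\bS$ in the proof of Lemma \ref{lem:boundary} is hidden or lies in $\de(\cn)$, so \eqref{eq:child} holds with $\bX=\bZ$. The rest of that proof is unchanged.

SSR also give explicit formulas for the variance differences and algorithms for computing the three sets. These are not part of Theorem \ref{thm:main}, and we have not rederived them.

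\section{Supplementary Material}

\subsection{Proofs of results in Section \ref{sec:compare}}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
The second independence says that $f(a\mid\bZ,\bT)=f(a\mid\bZ)$. Hence, for any function $h$,
\begin{equation}\label{eq:weight}
E\{w_{\bZ}\,h(A,\bZ,\bT)\mid\bZ,\bT\}=\sum_a\pi(a\mid\bL)\,h(a,\bZ,\bT).
\end{equation}
In particular, $E\{w_{\bZ}h(A,\bT)\}=E\{\sum_a\pi(a\mid\bL)h(a,\bT)\}=E\{w_{\bT}h(A,\bT)\}$ for every bounded $h$. Together with the first independence, this gives
\begin{equation}\label{eq:proj}
E(w_{\bZ}\mid A,\bT,Y)=E(w_{\bZ}\mid A,\bT)=w_{\bT}.
\end{equation}
Let $\varepsilon=Y-b_{\bT}(A)$. The first independence also gives $E(\varepsilon\mid A,\bZ,\bT)=0$. Now write
\[
\varphi_{\bT}=w_{\bT}\,\varepsilon+m_{\bT},\qquad
\varphi_{\bZ}=w_{\bZ}\,\varepsilon+R,\qquad\text{where }
R=w_{\bZ}\{b_{\bT}(A)-b_{\bZ}(A)\}+m_{\bZ}.
\]
In each sum, the second term is the conditional mean of the whole given $(A,\bZ,\bT)$. By \eqref{eq:weight}, $E(R\mid\bZ,\bT)=m_{\bT}$. Taking expectations yields $\chi_{\pi,\bZ}=E(R)=\chi_{\pi,\bT}$. Moreover, by \eqref{eq:proj}, $E(w_{\bZ}\varepsilon\mid A,\bT,Y)=w_{\bT}\varepsilon$. Conditional expectation does not increase variance, so
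\[
\var(\varphi_{\bZ})=\var(w_{\bZ}\varepsilon)+\var(R)\ \ge\ \var(w_{\bT}\varepsilon)+\var(m_{\bT})=\var(\varphi_{\bT}).\qedhere
\]
\end{proof}

\subsection{Proofs of results in Section \ref{sec:graph}}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
Put $\bT=\partial\bK$. This set contains neither $A$ nor $Y$, so $\bT\subset(\bW\cap\bN)\setminus\forb$. Every vertex of $\bL$ is adjacent to both $A$ and $Y$, so $\bL\cap\bK=\emptyset$ and $\bL\subset\bT$.

Let $\bS$ consist of $\bK$ and the vertices of $\bI$ that can be reached from $\bK$ in $\cH^0$ through vertices of $\bI$. The edges of $\cH^1$ that meet $\bK$ but not $\bL$ are of type (i). Expanding them into paths shows that $\bS$ is connected in $\cH^0$ and that $\bT\setminus\bL\subset\partial_{\cH^0}\bS$. Conversely, a vertex of $\partial_{\cH^0}\bS$ cannot lie in $\bI$, so it has an edge of type (i) to $\bK$. Thus
\begin{equation}\label{eq:S}
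\bT=\bL\cup\partial_{\cH^0}\bS,\qquad\text{and $\bS$ is disjoint from $\bT\cup\{A\}$.}
\end{equation}

\emph{Claim.} Let $\bX$ be disjoint from $\bS\cup\{A\}$, and suppose that
\begin{equation}\label{eq:child}
\text{no vertex of $\bS$ has a child in $\an(\bX)\setminus\bW$.}
\end{equation}
Then $Y\ort_{\cG}\bX\setminus\bT\mid A,\bT$.

To see this, consider the moral graph of $\cG$ on $\an(\{A,Y\}\cup\bT\cup\bX)=\bW\cup\an(\bX)$. Take an edge in it from $U\in\bS$ to $U'\notin\bS\cup\{A\}$. Both ends lie in $\{C\}\cup\pa(C)$ for some vertex $C$ of this graph. Since $C$ is $U$ or a child of $U$, \eqref{eq:child} gives $C\in\bW$. Neither end is $A$, so the edge survives the deletion of edges out of $A$ and belongs to $\cH^0$. By \eqref{eq:S}, $U'\in\bT$. Hence every path from $Y$ that leaves $\bS$ meets $\bT\cup\{A\}$, and the moralization criterion proves the claim.

\smallskip
1) Take $\bX=\pa(A)\cup\bL$. As $\bX\subset\bW$, \eqref{eq:child} holds. By \eqref{eq:S}, $\bL$ is disjoint from $\bS$. So is $\pa(A)$, since otherwise $A$ would lie in $\partial_{\cH^0}\bS\subset\bT$. The claim gives $Y\ort_{\cG}\bX\setminus\bT\mid A,\bT$.

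Every descendant of $A$ in $\bW$ is an ancestor of $Y$, and so lies in $\forb$. Thus $\bT\subset\nd(A)$, and the local Markov property makes $A$ independent of $\bT\setminus\bX$ given $\bX$. Lemma \ref{lem:compare}, applied to $\bT$ and $\bX$ with outcome $I(Y\le y)$, now gives identity (d) of Definition \ref{def:adj} for $\bT$.

\smallskip
2) By \eqref{eq:nec}, $\bZ$ avoids $\bI$, and hence it avoids $\bS$. If $\bZ\subset\bW$, then \eqref{eq:child} is trivial for $\bX=\bZ$. If $\bN=\bV$ and $\bK=\{Y\}$, then $\bS\subset\de(\cn)$. As $\bZ$ avoids $\de(\cn)$, no vertex of $\bS$ is an ancestor of $\bZ$, and \eqref{eq:child} holds again. The claim gives the first relation in \eqref{eq:dom}.

For the second, each vertex of $\bT\setminus\bZ$ lies in $\partial_{\cH^0}\bS$, because $\bL\subset\bZ$. It is therefore joined to $Y$, through $\bS$, by a path in $\cH^0\subset\cH_{\bZ}$ that avoids $\bZ$. Since $\bZ$ is a cut in $\cH_{\bZ}$, it meets every path in $\cH_{\bZ}$ from $A$ to $\bT\setminus\bZ$.

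Finally, let $\bB=\an(\{A\}\cup\bT\cup\bZ)$, a subset of $\an(\{A,Y\}\cup\bZ)$. The set $\{A\}\cup\bT\cup\bZ$ avoids $\de(\cn)$, so $\bB$ avoids $\cn$. Hence $\cG_{\bB}$ is a subgraph of $\cG^{pbd}$, and $(\cG_{\bB})^m$ is a subgraph of $\cH_{\bZ}$. The moralization criterion gives $A\ort_{\cG}\bT\setminus\bZ\mid\bZ$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cuts}]
Let $\bZ$ be a static adjustment set. A path from $A$ to $Y$ in $\cH^1$ that avoids $\bZ$ avoids $\bL$, so its edges are of type (i). Expanding them adds only vertices of $\bI$ and produces a path in $\cH^0\subset\cH_{\bZ}$ that avoids $\bZ$. This contradicts \eqref{eq:nec}, so $\bZ\cap\bW$ is a cut. Conversely, by (R2) and Lemma \ref{lem:boundary}, a cut $\bU$ contains the dynamic adjustment set $\partial\cc(\bU,Y)$.

If each member of either of two families contains a member of the other, the families have the same minimal members. They then have the same minimum members too.
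\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:compare}, the variance statements follow from domination.

\smallskip
1) A cut exists by Lemma \ref{lem:cuts}, so $A$ and $Y$ are not adjacent. Thus $\{Y\}$ is a $Y$-region with boundary $\bO$, and it is disjoint from every adjustment set. Apply Lemma \ref{lem:boundary}.

\smallskip
For parts 2) and 3), Lemma \ref{lem:cuts} lets us work with minimal and minimum cuts, all of which lie in $\bW$. Write $\bK(\bU)=\cc(\bU,Y)$. A minimal cut $\bT$ equals $\partial\bK(\bT)$ by (R2), so by Lemma \ref{lem:boundary} it dominates every minimal cut disjoint from $\bK(\bT)$. It remains to show that each candidate $\bT$ belongs to its class and that $\bK(\bT)$ avoids every member of that class.

\smallskip
2) Let $\bD=\cc(\bO,A)$. By (R1) and (R2), $\bO_{min}=\partial\bD$ is a cut contained in $\bO$. Each of its vertices is adjacent to both $\bD$ and $Y$, so it is the only vertex of $\bO_{min}$ on some path from $A$ to $Y$. Hence $\bO_{min}$ is minimal.

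Let $\bZ$ be a minimal cut and $Z\in\bZ$. Some path from $A$ to $Y$ meets $\bZ$ only at $Z$. Follow this path to its first vertex in $\bO_{min}$, and then step directly to $Y$. The new path must also meet $\bZ$, so it contains $Z$. Thus $Z$ either lies in $\bO_{min}$ or is joined to $A$ by a path avoiding $\bO_{min}$. In both cases $Z\notin\bK(\bO_{min})$.

\smallskip
3) Let $\bZ$ and $\bZ'$ be minimum cuts and put $\bU=\bZ\cup\bZ'$. By (R1) and (R2), both $\bZ\wedge\bZ'=\partial\cc(\bU,Y)$ and $\bZ''=\partial\cc(\bU,A)$ are cuts contained in $\bU$. A vertex common to them is the only vertex of $\bU$ on some path from $A$ to $Y$, so it lies in $\bZ\cap\bZ'$. Therefore
\[
|\bZ\wedge\bZ'|+|\bZ''|\ \le\ |\bZ\cup\bZ'|+|\bZ\cap\bZ'|=|\bZ|+|\bZ'|.
\]
As $|\bZ''|\ge|\bZ'|$, the cut $\bZ\wedge\bZ'$ is minimum. By (R1), $\bK(\bZ\wedge\bZ')=\bK(\bU)\subset\bK(\bZ)\cap\bK(\bZ')$. By induction, $\bO_m$ is a minimum cut and $\bK(\bO_m)\subset\bK(\bZ_i)$ for every $i$. Hence $\bK(\bO_m)$ avoids every $\bZ_i$. These inclusions also determine $\bK(\bO_m)$, and with it $\bO_m$, whatever the order and bracketing.
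\end{proof}

\end{document}
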